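\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\begin{document}

\title{Consecutive Robin eigenvalues: universal inequalities and the sharp ratio bound at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
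\maketitle

\begin{abstract}
We prove a Robin form of the Payne--P\'olya--Weinberger conjecture on
consecutive eigenvalues, for every index and in every dimension, when the
boundary parameter $\alpha$ is small. If the ball $B_R$ has first eigenvalue
$\lambda_k(\Omega)$ and $\alpha R$ is below a dimensional constant, then
$\lambda_{k+1}(\Omega)\le\lambda_2(B_R)$. Equality forces $k$ components of
$\Omega$ to be copies of $B_R$. For all positive parameters, we prove explicit
universal inequalities of Yang and Payne--P\'olya--Weinberger type on arbitrary
Lipschitz sets. The sharp bound comes from the localization of the spectral
projection below a gap.
\end{abstract}

\section{Introduction and main results}

Throughout, $n\ge2$, $\alpha>0$, and $\Omega\subset\R^n$ is a bounded open set
with Lipschitz boundary, not necessarily connected. The Robin problem
\[
\begin{cases}
 -\Delta u=\lambda u&\text{in }\Omega,\\
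 \partial_\nu u+\alpha u=0&\text{on }\bd
\end{cases}
\]
is the eigenvalue problem for the operator $H$ generated by the form
\[
 \fa(u,v)=\int_\Omega\nabla u\cdot\nabla v\dd x+\alpha\int_{\bd}uv\dd S,
 \qquad \fa[u]=\fa(u,u),\qquad u,v\in H^1(\Omega).
\]
Here $\nu$ is the exterior normal. All functions are real, and
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ refer to $L^2(\Omega)$. We list
the eigenvalues with multiplicity as
\[
 0<\lambda_1(\Omega;\alpha)\le\lambda_2(\Omega;\alpha)\le\cdots,
\]
and omit the arguments when they are clear. We ask how large
$\lambda_{k+1}/\lambda_k$ can be when nothing is known about the shape of
$\Omega$.

For the Dirichlet Laplacian this question is classical. The method of Payne,
P\'olya and Weinberger~\cite{PPW} gives $\lambda_{k+1}/\lambda_k\le1+4/n$.
Yang~\cite{Yang} strengthened this to a quadratic inequality, which Harrell and
Stubbe~\cite{HS} derived from a trace identity. Payne, P\'olya and Weinberger
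also \emph{conjectured that $\lambda_{k+1}/\lambda_k$ never exceeds the ratio of
the first two eigenvalues of the ball}. Ashbaugh and Benguria proved this for
$k=1$ in~\cite{AB} and for $k=2,3$ in~\cite{AB2}. The planar Dirichlet
conjecture is the subject of the recent preprint~\cite{HSZZ}.

For the Robin problem, the work that we know concerns $k=1$. Payne and
Schaefer~\cite{PS} carried the planar Dirichlet estimate over to a range of
parameters. No bound depending only on $n$ is possible, because
$\lambda_2/\lambda_1\to\infty$ as $\alpha\downarrow0$ on a connected set;
see~\cite{Laugesen}. Dai and Sun~\cite{DS1} showed that prescribing $\alpha$ and
the volume does not bound the ratio either, even among smooth connected domains.
They also compared $\Omega$ with a ball having the same first eigenvalue; their
bound involves the superlevel sets of the first eigenfunction. In~\cite{DS2}
they proved that the ratio need not be monotone in $\alpha$, by joining unequal
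cubes with a thin passage.

These examples suggest using only the scale invariant quantity
$\lambda_k/\alpha^2$. Since $\lambda_1(B_R;\alpha)$ decreases continuously from
$+\infty$ to $0$ as the radius grows, there is exactly one $R>0$ with
\begin{equation}\label{eq:R}
 \lambda_1(B_R;\alpha)=\lambda_k(\Omega;\alpha).
\end{equation}
The Robin form of the conjecture says that this ball has the larger ratio. Our
first result proves it at weak coupling, uniformly in $\Omega$ and $k$.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there is $a_n>0$ with the following property. Let $k\ge1$ and
let $R$ be given by \eqref{eq:R}. If $\alpha R\le a_n$, then
\begin{equation}\label{eq:sharp}
 \frac{\lambda_{k+1}(\Omega;\alpha)}{\lambda_k(\Omega;\alpha)}
 \le\frac{\lambda_2(B_R;\alpha)}{\lambda_1(B_R;\alpha)}.
\end{equation}
Equality holds if and only if $\Omega$ is the disjoint union of $k$ translates
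of $B_R$ and a possibly empty set $\Omega'$ with
$\lambda_1(\Omega';\alpha)\ge\lambda_2(B_R;\alpha)$.
\end{theorem}

As $\lambda_1(B_R;\alpha)\le n\alpha/R$, the hypothesis holds whenever
$\lambda_k\ge n\alpha^2/a_n$. By the Robin Faber--Krahn inequality~\cite{BD},
we also have $\abs{B_R}\le\abs{\Omega}$. Thus \eqref{eq:sharp} holds for
\emph{all} $k$ as soon as $\alpha\abs{\Omega}^{1/n}$ is below a dimensional
constant.

Our second result has no restriction on the parameter. Put
$\bar\lambda_k=k^{-1}(\lambda_1+\dots+\lambda_k)$.

\begin{theorem}\label{thm:universal}
For every $\alpha>0$ and $t>0$,
\begin{equation}\label{eq:yang}
 \sum_j(t-\lambda_j)_+^2\le\frac1n\Bigl(4+\frac t{\alpha^2}\Bigr)
 \sum_j(t-\lambda_j)_+\lambda_j .
\end{equation}
For every $k\ge1$,
\begin{align}
 \Bigl(n-\frac{\bar\lambda_k}{\alpha^2}\Bigr)\lambda_{k+1}
 &\le(n+4)\bar\lambda_k,\label{eq:yang2}\\
 \lambda_{k+1}-\lambda_k
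 &\le\frac8n\,\bar\lambda_k
 \Bigl(1+\frac{n+2}n\,\frac{\bar\lambda_k}{\alpha^2}\Bigr).\label{eq:gap}
\end{align}
\end{theorem}

Letting $\alpha\to+\infty$ in \eqref{eq:yang} and \eqref{eq:yang2} recovers
Yang's inequalities with their original constants. Both powers of
$\bar\lambda_k$ in \eqref{eq:gap} are needed, since on balls
$\lambda_2-\lambda_1$ is comparable to $\lambda_1+\lambda_1^2/\alpha^2$ for all
values of $\alpha R$. We do not prove \eqref{eq:sharp} for $\alpha R>a_n$, and
we do not compute $a_n$.

We describe the proof of Theorem~\ref{thm:sharp}. Take $R=1$, and let
$\lambda<\Lambda$ be the first two eigenvalues of the unit ball. Suppose that
$H$ has no spectrum in $(\lambda,\Lambda)$, and let $P$ project onto the
eigenvalues up to $\lambda$. As in~\cite{Weinberger,AB}, we use trial functions
$G_iu$ with $G_i=g(\abs x)x_i/\abs x$. For any $u$,
\begin{equation}\label{eq:Tupper}
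 T:=\sum_{i=1}^n\bigl(\Lambda\norm{G_iu}^2-\fa[G_iu]\bigr)
 \le\Lambda\sum_{i=1}^n\norm{P(G_iu)}^2 .
\end{equation}
When $k=1$, a choice of origin makes the right side vanish. For larger $k$ there
are $nk$ orthogonality conditions and only $n$ coordinates to choose.

We therefore do not take $u$ to be an eigenfunction. For small $\alpha$, the gap
is much wider than the band below it. This forces the range of $P$ to contain a
function $u$ close to the indicator of a unit ball, and the rest of the range
almost vanishes on that ball. We define a deficit $S\ge0$ which is zero only if
that ball is a component of $\Omega$, and prove
\[
 T\ge cS,\qquad \sum_{i=1}^n\norm{P(G_iu)}^2\le C\eps S,
\]
with $\eps$ as small as we wish. Hence $S=0$. Both sides are compared with the
same deficit, and this is why the conclusion is exact rather than asymptotic.

Section~\ref{sec:universal} proves Theorem~\ref{thm:universal}. In
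Section~\ref{sec:radial} we define the deficit and relate it to $T$. The
localized function is constructed in Section~\ref{sec:local}, and
Section~\ref{sec:sharp} completes the proof of Theorem~\ref{thm:sharp}.

\section{Universal inequalities for all positive parameters}
\label{sec:universal}

For a Lipschitz function $\varphi$ and $u,v\in H^1(\Omega)$, the product rule
gives
\begin{align}
 \fa[\varphi u]&=\fa(u,\varphi^2u)+\int_\Omega\abs{\nabla\varphi}^2u^2,
 \label{eq:ims}\\
 \fa(\varphi u,v)-\fa(u,\varphi v)
 &=\int_\Omega\nabla\varphi\cdot(u\nabla v-v\nabla u).\label{eq:comm}
\end{align}
Let $(u_j)$ be an orthonormal eigenbasis, and set
\[
 x_{jm}=\int_\Omega x\,u_ju_m\in\R^n,\qquad
 P_k(x,y)=\sum_{j\le k}u_j(x)u_j(y).
\]
Taking $\varphi=x_i$ and $u=u_j$ in \eqref{eq:ims}, and summing over $i$, we get
\begin{equation}\label{eq:sumrule}
 \sum_m(\lambda_m-\lambda_j)\abs{x_{jm}}^2=n.
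\end{equation}
The next consequence of this sum rule is familiar in the theory of insulators;
see~\cite{SWM}.

\begin{lemma}\label{lem:spread}
For every $k\ge1$,
\[
 (\lambda_{k+1}-\lambda_k)\int_\Omega\int_\Omega\abs{x-y}^2P_k(x,y)^2\dd x\dd y
 \le2nk.
\]
\end{lemma}

\begin{proof}
By Parseval's identity the double integral equals
$2\sum_{j\le k<m}\abs{x_{jm}}^2$. Sum \eqref{eq:sumrule} over $j\le k$. The
terms with $m\le k$ cancel by antisymmetry, and in the others
$\lambda_m-\lambda_j\ge\lambda_{k+1}-\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We follow the algebra of~\cite{HS}. The new difficulty is that $x_iu_j$ does not
satisfy the boundary condition. By \eqref{eq:comm} and the divergence theorem,
\[
 p_{jm}:=(\lambda_m-\lambda_j)x_{jm}=b_{jm}-2\int_\Omega u_m\nabla u_j,
 \qquad b_{jm}=\int_{\bd}\nu\,u_ju_m .
\]
The sequence $(b_{jm})_m$ need not be square summable. However, the functional
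$v\mapsto\int_{\bd}\nu_iu_jv$ has norm at most
$\alpha^{-1/2}\norm{\nu_iu_j}_{L^2(\bd)}$ with respect to $\fa$. The functions
$u_m/\sqrt{\lambda_m}$ are $\fa$-orthonormal, so Bessel's inequality gives
\begin{equation}\label{eq:dual}
 \sum_m\frac{\abs{b_{jm}}^2}{\lambda_m}\le\frac1\alpha\int_{\bd}u_j^2 .
\end{equation}

For $t\le\lambda_1$ there is nothing to prove. Let
$\lambda_k<t\le\lambda_{k+1}$. Multiply \eqref{eq:sumrule} by $(t-\lambda_j)^2$
and sum over $j\le k$. The expression
\[
 (t-\lambda_j)^2(\lambda_m-\lambda_j)-(t-\lambda_j)(\lambda_m-\lambda_j)^2
 =(t-\lambda_j)(t-\lambda_m)(\lambda_m-\lambda_j)
\]
is antisymmetric in $j,m$. For $m>k$ we have
$(t-\lambda_j)/(\lambda_m-\lambda_j)\le t/\lambda_m$. Therefore
\[
 n\sum_{j\le k}(t-\lambda_j)^2\le\sum_{j\le k}(t-\lambda_j)
 \sum_m\min\Bigl\{1,\frac t{\lambda_m}\Bigr\}\abs{p_{jm}}^2 .
\]
By the triangle inequality, \eqref{eq:dual} and the Cauchy--Schwarz inequality,
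the inner sum is at most
\[
 \Bigl(2\norm{\nabla u_j}+\sqrt{t/\alpha}\,\norm{u_j}_{L^2(\bd)}\Bigr)^2
 \le\Bigl(4+\frac t{\alpha^2}\Bigr)\fa[u_j].
\]
This proves \eqref{eq:yang}. Now take $t=\lambda_{k+1}$. Since
$\sum_{j\le k}\lambda_j^2\ge k\bar\lambda_k^2$, the left side of
\eqref{eq:yang} is at least $k(t-\bar\lambda_k)^2$, and the sum on the right is
at most $k(t-\bar\lambda_k)\bar\lambda_k$. This gives \eqref{eq:yang2}, which is
trivial if $t=\bar\lambda_k$.

For \eqref{eq:gap}, fix $y\in\Omega$ and $\beta>0$, and put
\[
 F(x)=\frac{\beta(x-y)}{\sqrt{1+q}},\qquad
 q=\frac{\beta^2\abs{x-y}^2}{\alpha^2}.
\]
Then $\abs F\le\alpha$ and $\abs F\le\beta\abs{x-y}$. By convexity in $q$,
\[
 \dv F=\beta\bigl((n-1)(1+q)^{-1/2}+(1+q)^{-3/2}\bigr)
 \ge\beta\Bigl(n-\frac{n+2}2\,q\Bigr).
\]
Expanding $\int_\Omega\abs{\nabla v+vF}^2\ge0$ and using $F\cdot\nu\le\alpha$,
we obtain
\[
 \fa[v]\ge\int_\Omega(\dv F-\abs F^2)v^2
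 \ge n\beta\norm v^2-\beta^2\Bigl(1+\frac{(n+2)\beta}{2\alpha^2}\Bigr)
 \int_\Omega\abs{x-y}^2v^2 .
\]
Take $v=P_k(\cdot,y)$ and $\beta=2\bar\lambda_k/n$, and integrate in $y$. The
integrals of $\fa[v]$ and $\norm v^2$ are $k\bar\lambda_k$ and $k$, so
\[
 k\bar\lambda_k\le\frac{4\bar\lambda_k^2}{n^2}
 \Bigl(1+\frac{n+2}n\,\frac{\bar\lambda_k}{\alpha^2}\Bigr)
 \int_\Omega\int_\Omega\abs{x-y}^2P_k(x,y)^2\dd x\dd y.
\]
Lemma~\ref{lem:spread} now yields \eqref{eq:gap}.
\end{proof}

\section{Radial functions and the deficit}
\label{sec:radial}

From now on $B$ is the unit ball centred at the origin, $\omega=\abs B$,
$r=\abs x$, $e_r=x/r$, and $\nu_r=e_r\cdot\nu$ on $\bd$. We write
\[
 \lambda=\lambda_1(B;\alpha),\qquad\Lambda=\lambda_2(B;\alpha),\qquad
 \Gamma=\Lambda-\lambda,
\]
and assume that $\alpha$ is small. Positive constants $c,C$ depend only on $n$.
The symbol $o(1)$ denotes a quantity that tends to zero as $\alpha\downarrow0$,
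uniformly in $\Omega$.

\subsection{Functions on the ball}

The eigenfunctions of $B$ for $\lambda$ and $\Lambda$ are $z(r)$ and
$y(r)x_i/r$. Here $z$ and $y$ are the multiples of
$r^{1-n/2}J_{n/2-1}(\sqrt\lambda\,r)$ and $r^{1-n/2}J_{n/2}(\sqrt\Lambda\,r)$
with $z(1)=y(1)=1$. On $[0,1]$, the functions $\psi=-z'/z$ and $g=y/z$ satisfy
\begin{equation}\label{eq:odes}
 \dv(\psi e_r)=\lambda+\psi^2,\qquad
 g''+\Bigl(\frac{n-1}r-2\psi\Bigr)g'=\Bigl(\frac{n-1}{r^2}-\Gamma\Bigr)g,
\end{equation}
with $\psi(1)=\alpha$, $g(1)=1$ and $g'(1)=0$. We have $\lambda\le n\alpha$, and
$\Lambda$ tends to the first positive Neumann eigenvalue $\mu$ of $B$. The power
series of the Bessel functions give
\[
 \lambda=n\alpha+O(\alpha^2),\qquad
 \psi=\alpha r+O(\alpha^2)\ \text{in }C^2[0,1],\qquad
 g\to g_0\ \text{in }C^3[0,1],
\]
where $g_0$ is the radial part of the corresponding Neumann eigenfunction.

Define
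\[
 \delta=\min\{\abs{r-1},1\},\qquad\rho=1-\delta^2,\qquad d=\dv(\rho e_r).
\]
Thus $d=2n-(n+1)r$ for $r<2$, and $d=0$ for $r>2$. For $r\ge1$ we set
\[
 g=g_0=1,\qquad\psi=\alpha\rho,\qquad z=\exp\Bigl(-\int_1^r\psi\Bigr).
\]
Then $\abs\psi\le C\alpha$ and $z=1+O(\alpha)$ on all of $\R^n$. The functions
$G_i=g(r)x_i/r$ are bounded in $C^{1,1}(\R^n)$. Put
\[
 V=\Gamma g^2-g'^2-\frac{n-1}{r^2}g^2,\qquad
 V_0=\mu g_0^2-g_0'^2-\frac{n-1}{r^2}g_0^2,\qquad\kappa=V_0(1).
\]
Note that $V\to V_0$ uniformly.

Weinberger~\cite{Weinberger} proved that $g_0$ increases on $[0,1]$ and that
$g_0'^2+(n-1)g_0^2/r^2$ decreases. Hence $V_0$ is strictly increasing. The limit
of \eqref{eq:odes} gives $\dv(g_0g_0'e_r)=-V_0$ in $B$, so $\int_BV_0=0$. It
follows that $\kappa=\mu-n+1>0$, and we may assume $\Gamma\ge1$.

Since $V_0'(1)=2(n-1)$, both $V_0-\kappa$ and $n-1-d$ have the sign of $r-1$,
and their absolute values lie between $c\delta$ and $C\delta$. For a set $A$ of
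finite measure, the quantities
\[
 I=\int_{A\triangle B}\abs{n-1-d},\qquad
 J=\int_{A\triangle B}\abs{V_0-\kappa}
\]
are therefore both comparable to $\int_{A\triangle B}\delta$. Because
$\int_B(n-d)=\int_BV_0=0$,
\begin{equation}\label{eq:IJ}
 \int_A(n-d)=\abs A-\omega+I,\qquad
 \int_AV_0=\kappa(\abs A-\omega)+J .
\end{equation}

Finally, set
\[
 W=V_0-\kappa(n-d),\qquad\Theta=\kappa\,r(1-r)_+-g_0g_0' .
\]
The function $\Theta$ vanishes for $r\ge1$, and $\Theta'(1)=0$ because
$g_0''(1-)=-\kappa$. Thus
\begin{equation}\label{eq:WTheta}
 \abs W\le C\delta,\qquad\abs\Theta\le C\delta^2,\qquad
 \dv(\Theta e_r)=W\ \text{in }B .
\end{equation}

\subsection{Two identities}

For $u\in H^1(\Omega)$, write
$\nabla_\psi u=\nabla u+\psi ue_r=z\nabla(u/z)$, and define
\[
 \begin{aligned}
 K&=\frac1\alpha\int_\Omega\abs{\nabla_\psi u}^2,&
 X&=\int_{\bd}(1-\rho\nu_r)u^2,\\
 Y&=\int_{\Omega\setminus B}\delta u^2,&
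 D&=\frac1\alpha\bigl(\lambda\norm u^2-\fa[u]\bigr).
 \end{aligned}
\]
The deficit is $S=K+X+Y+D$. The weight in $X$ controls both the distance from
the unit sphere and the tilt of the normal:
\begin{equation}\label{eq:tilt}
 1-\rho\nu_r\ge\delta^2,\qquad1-\rho\nu_r\ge\tfrac12(1-\nu_r).
\end{equation}
We also use the linear functionals
\[
 L[\chi]=\int_{\Omega\setminus B}(n-d)\chi-\int_{\bd}\nu_r\,r(1-r)_+\chi,
 \qquad
 N[\chi]=\int_{\Omega\setminus B}W\chi+\int_{\bd}\nu_r\Theta\chi,
\]
and the quantity $U=\int_{\Omega\setminus B}u^2+\int_{\bd}\delta u^2$.

\begin{lemma}\label{lem:identities}
If $D\ge0$ and $T$ is defined by \eqref{eq:Tupper}, then
\begin{align}
 K+X+D&=L[u^2]+O(\alpha)U,\label{eq:first}\\
 T&=\kappa(K+X+D)+N[u^2]+o(1)S.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Put $b=\rho-\psi/\alpha$ and
$\sigma=(\lambda+\psi^2-\dv(\psi e_r))/\alpha$. The function $b$ vanishes for
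$r\ge1$, and $b=r(1-r)+O(\alpha)$ in $C^2[0,1]$. The function $\sigma$ vanishes
in $B$, and equals $n-d+O(\alpha)$ outside $B$. Insert
\begin{equation}\label{eq:square}
 \abs{\nabla u}^2=\abs{\nabla_\psi u}^2-\psi\,\partial_r(u^2)-\psi^2u^2
\end{equation}
into $\fa[u]$ and integrate by parts. The result is
\begin{equation}\label{eq:exact1}
 K+X+D=\int_{\Omega\setminus B}\sigma u^2-\int_{\bd}\nu_rbu^2,
\end{equation}
which implies \eqref{eq:first}.

Let $h=1-g^2$, which vanishes outside $B$. We have
\[
 \sum_i\abs{\nabla(G_iu)}^2=g^2\abs{\nabla u}^2+gg'\partial_r(u^2)
 +\Bigl(g'^2+\frac{n-1}{r^2}g^2\Bigr)u^2,
\]
and hence
\[
 T=\alpha D+\int_\Omega\Bigl(Vu^2+h\bigl(\abs{\nabla u}^2-\lambda u^2\bigr)
 -gg'\partial_r(u^2)\Bigr)+\alpha\int_{\bd}hu^2 .
\]
By \eqref{eq:odes},
\[
 \dv\bigl((h\psi+gg')e_r\bigr)=h(\lambda+\psi^2)-V\quad\text{in }B,
\]
and $h\psi+gg'$ vanishes for $r\ge1$. Using \eqref{eq:square} and integrating by
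parts again, we find
\begin{equation}\label{eq:exact2}
 \begin{aligned}
 T={}&\alpha D+\int_\Omega h\abs{\nabla_\psi u}^2
 +\alpha\int_{\bd}h(1-\rho\nu_r)u^2\\
 &+\int_{\Omega\setminus B}Vu^2+\int_{\bd}\nu_r(\alpha hb-gg')u^2 .
 \end{aligned}
\end{equation}
The first line is $O(\alpha)S$.

Let $\kappa_\alpha=V(1)/\sigma(1+)=\kappa+o(1)$. Combining \eqref{eq:exact2}
with $\kappa_\alpha$ times \eqref{eq:exact1} gives
\[
 T=\kappa_\alpha(K+X+D)+\int_{\Omega\setminus B}W_\alpha u^2
 +\int_{\bd}\nu_r\Theta_\alpha u^2+O(\alpha)S,
\]
where $W_\alpha=V-\kappa_\alpha\sigma$ and
$\Theta_\alpha=(\kappa_\alpha+\alpha h)b-gg'$.

The function $W_\alpha$ vanishes at $1+$. It converges to $W$ in $C^1(1,2)$ and
uniformly for $r>2$, so $W_\alpha-W=o(1)\delta$ outside $B$. By \eqref{eq:odes},
$b'(1-)=-\sigma(1+)$ and $g''(1-)=-V(1)$. Thus
$\Theta_\alpha(1)=\Theta_\alpha'(1-)=0$. As $\Theta_\alpha\to\Theta$ in
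$C^2[0,1]$, we get $\Theta_\alpha-\Theta=o(1)\delta^2$. In view of
\eqref{eq:tilt}, this proves \eqref{eq:second}.
\end{proof}

\section{Localization below a spectral gap}
\label{sec:local}

In this section and the next we assume that
\begin{equation}\label{eq:hyp}
 H\text{ has an eigenvalue in }(0,\lambda]\text{ and none in }(\lambda,\Lambda).
\end{equation}
Let $E$ be the span of the eigenfunctions with eigenvalue at most $\lambda$. Put
$k=\dim E$, and let $P$ be the orthogonal projection onto $E$, with kernel
$P_k$. Then \eqref{eq:Tupper} holds, and
\begin{equation}\label{eq:poincare}
 \norm{v-Pv}^2\le\fa[v]\qquad(v\in H^1(\Omega)).
\end{equation}

Robin eigenfunctions are bounded~\cite{Daners}, so
\[
 M=\max\{\norm\phi_\infty:\phi\in E,\ \norm\phi=1\}
 =\sup_{x\in\Omega}P_k(x,x)^{1/2}
\]
is finite. If $u,\phi\in E$ are orthogonal, with $\norm u=1/M$ and
$\norm\phi=1$, then
\begin{equation}\label{eq:exclusion}
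 \abs u\le1,\qquad\phi^2\le M^2(1-u^2)
\end{equation}
in $\Omega$, and hence also for the traces. So wherever $\abs u$ is close to
one, the rest of $E$ is small.

We shall use the isoperimetric inequality in the form
\begin{equation}\label{eq:sobolev}
 n\omega^{1/n}\norm\chi_{L^{n/(n-1)}(\Omega)}
 \le\int_\Omega\abs{\nabla\chi}+\int_{\bd}\abs\chi,
 \qquad\chi\in W^{1,1}(\Omega).
\end{equation}
For $\chi=v^2$, the right side is at most $\fa[v]/\alpha+\alpha\norm v^2$.

\begin{lemma}\label{lem:plateau}
We have $c\le M\le C$. There is $u_0\in E$ with $\norm{u_0}=1/M$ and
\[
 \int_\Omega u_0^2(1-u_0^2)=o(1).
\]
\end{lemma}

\begin{proof}
The integral of $P_k^2$ over $\Omega\times\Omega$ is $k$. By
Lemma~\ref{lem:spread} and $\Gamma\ge1$, at least half of it comes from the
region $\abs{x-y}^2\le4n$. Since $P_k(x,y)^2\le M^2P_k(x,x)$, it follows that
$k/2\le CM^2k$. Thus $M\ge c$.

Choose $u_0\in E$ with $\norm{u_0}=1/M$ and $\sup u_0=1$. Then $Hu_0\in E$ has
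norm at most $\lambda/M$, so $\abs{Hu_0}\le n\alpha$. We apply Stampacchia's
truncation method~\cite{Stampacchia}. For $0<t<1$, let
\[
 v=(u_0-t)_+,\qquad m(t)=\abs{\{u_0>t\}},\qquad\ell(t)=\int_\Omega v>0.
\]
We have $\fa[v]\le\fa(u_0,v)\le n\alpha\ell$ and $\norm v^2\le\ell$. By
H\"older's inequality and \eqref{eq:sobolev},
\[
 \ell^2\le\norm{v^2}_{L^{n/(n-1)}}\,m^{1+1/n}\le C\ell\,m^{1+1/n}.
\]
As $m=-\ell'$ almost everywhere, this says that $(\ell^{1/(n+1)})'\le-c$. Hence
$\ell(t)\ge c(1-t)^{n+1}$. Since $\ell\le(1-t)m$, we obtain
\begin{equation}\label{eq:nondeg}
 m(t)\ge c(1-t)^n.
\end{equation}
In particular $M^{-2}\ge m(1/2)/4\ge c$.

Now fix $t\in(0,1)$ and put $v=\min\{1,2(u_0-t)_+/(1-t)\}$. Then
$\fa[v]\le C\alpha(1-t)^{-2}$, so $\norm{v-Pv}=o(1)$ by \eqref{eq:poincare}. By
\eqref{eq:nondeg}, $v=1$ on a set of measure at least $c(1-t)^n$. Therefore
\[
 1-o(1)\le\norm{Pv}_\infty\le M\norm v\le M\,m(t)^{1/2}.
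\]
Consequently $\int_\Omega u_0^4\ge t^4m(t)\ge t^4M^{-2}-o(1)$. The number $t<1$
is arbitrary and $\int_\Omega u_0^2=M^{-2}$, so the last assertion follows.
\end{proof}

The function $u_0$ is close to an indicator, but it may have a small tail on
other parts of $\Omega$. We next choose a similar function whose tail is small
even in comparison with its deficit.

Fix $0<\eps\le1/10$ and put $s=1-2\eps$. From now on $o(1)$ and the constants
$c_\eps,C_\eps$ may depend on $\eps$, whereas $c$ and $C$ do not. Let $\theta$
be the continuous odd function that vanishes on $[0,s]$, is affine on
$[s,1-\eps]$, and satisfies $\theta(t)=t$ for $t\ge1-\eps$. Put
$Z(t)=\int_0^t\theta$. Let $u$ maximize $\int_\Omega Z(u)$ on the sphere
$\{u\in E:\norm u=1/M\}$, and set
\[
 \tau=u-\theta(u),\qquad A=\{x\in\Omega:\abs{u(x)}\ge s\}.
\]
Then $\abs\tau\le\abs u\le1$, and $\tau=u$ on $\Omega\setminus A$.

As in~\cite{Weinberger}, Brouwer's theorem lets us translate $\Omega$ so that
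\begin{equation}\label{eq:centre}
 \int_\Omega G_iu^2=0\qquad(1\le i\le n).
\end{equation}
Below, $K,X,Y,D,S,T,U$ refer to this $u$, and $I,J$ to this $A$. Note that
$D\ge0$ because $u\in E$.

\begin{lemma}\label{lem:rough}
We have
\[
 \int_\Omega u^2(1-u^2)=o(1),\qquad\norm\tau^2\le2\fa[\tau],\qquad
 \abs A=\omega+o(1).
\]
\end{lemma}

\begin{proof}
The quotient $Z(t)/t^2$ vanishes on $(0,s]$ and has positive derivative on
$(s,1]$. Hence
\[
 c_\eps t^2(1-t^2)\le Z(1)t^2-Z(t)\le C_\eps t^2(1-t^2)\qquad(\abs t\le1).
\]
Comparing $u$ with $u_0$ gives the first assertion. It implies
\begin{equation}\label{eq:indicator}
 \int_\Omega\abs{u^2-\mathbf 1_A}=o(1),\qquad
 \int_{\{\abs u<1-\eps\}}u^2=o(1),\qquad\abs A=M^{-2}+o(1).
\end{equation}

By the Lagrange multiplier rule, $P\theta(u)$ is a multiple of $u$, and so is
$P\tau$. Since $\tau$ vanishes where $\abs u\ge1-\eps$, \eqref{eq:indicator}
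gives
\[
 \norm{P\tau}=M\abs{\langle\tau,u\rangle}=o(1)\norm\tau.
\]
The second assertion now follows from \eqref{eq:poincare}.

Apply \eqref{eq:sobolev} to $u^2$. As $\abs u^{2n/(n-1)}\ge u^4$ and
$\fa[u]\le n\alpha M^{-2}$, we get
\[
 \omega^{1/n}\abs A^{1-1/n}\le\abs A+o(1).
\]
Thus $\abs A\ge\omega-o(1)$.

For the reverse inequality, let $\phi\in E$ be a unit vector orthogonal to $u$.
By \eqref{eq:exclusion} and \eqref{eq:indicator},
\[
 \abs{\langle G_iu,\phi\rangle}
 \le C\int_A\abs u\sqrt{1-u^2}+C\norm u_{L^2(\Omega\setminus A)}=o(1).
\]
Together with \eqref{eq:centre}, this shows that $\norm{P(G_iu)}=o(1)$. Hence
$T\le o(1)$ by \eqref{eq:Tupper}. On the other hand, \eqref{eq:ims} and
\eqref{eq:IJ} give
\[
 T=\int_\Omega Vu^2+\langle(\lambda-H)u,g^2u\rangle
 =\int_AV_0+o(1)\ge\kappa(\abs A-\omega)+o(1).
\]
So $\abs A\le\omega+o(1)$.
\end{proof}

\begin{lemma}\label{lem:tail}
We have $\norm\tau_{H^1(\Omega)}^2=o(1)S$ and $U\le C\sqrt S$.
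\end{lemma}

\begin{proof}
If $v\in H^1(\Omega)$ and $\abs v\le C\abs u$, the divergence theorem gives
\begin{equation}\label{eq:trace}
 \int_{\bd}v^2=\int_{\bd}(1-\rho\nu_r)v^2+\int_\Omega\dv(\rho v^2e_r)
 \le CX+C\norm v_{H^1}^2 .
\end{equation}

We first estimate the transition region $A_1=\{s\le\abs u<1-\eps\}$. Let $\Psi$
be a Lipschitz function with values in $[0,1]$, equal to one on
$[1-3\eps,1-\eps/2]$ and supported in $[1-4\eps,1-\eps/4]$. Put
$v=\Psi(\abs u/z)$. For small $\alpha$ we have $v=1$ on $A_1$, and
\[
 \{v\ne0\}\subset\{1-5\eps<\abs u<1-\eps/8\}.
\]
This set has measure $o(1)$ by Lemma~\ref{lem:rough}. Moreover
$\abs v\le2\abs u$ and $\norm{\nabla v}^2\le C_\eps\alpha K$. By H\"older's
inequality, \eqref{eq:sobolev} and \eqref{eq:trace},
\[
 \norm v^2\le\abs{\{v\ne0\}}^{1/n}\norm{v^2}_{L^{n/(n-1)}}
 \le o(1)\bigl(X+\norm v^2+\norm{\nabla v}^2\bigr).
\]
Hence $\abs{A_1}\le\norm v^2=o(1)S$.

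The gradient of $\tau$ vanishes almost everywhere on $\{\abs u\ge1-\eps\}$.
Elsewhere it is bounded by $C_\eps(\abs{\nabla_\psi u}+\alpha\abs u)$. Therefore
\[
 \norm{\nabla\tau}^2
 \le C_\eps\bigl(\alpha K+\alpha^2\norm\tau^2+\alpha^2\abs{A_1}\bigr).
\]
With \eqref{eq:trace}, this yields
$\fa[\tau]\le C_\eps\alpha(S+\norm\tau^2)$. Since $\norm\tau^2\le2\fa[\tau]$,
the last term can be absorbed. This proves the first assertion.

Next, $\int_{\bd}u^2\le\fa[u]/\alpha\le C$. The Cauchy--Schwarz inequality and
\eqref{eq:tilt} then give $\int_{\bd}\delta u^2\le C\sqrt X$. For $0<t\le1$,
splitting at $r=1+t$ and using $\abs u\le1$ gives
$\int_{\Omega\setminus B}u^2\le Ct+Y/t$. Since $Y\le\norm u^2\le C$, optimizing
in $t$ shows that this integral is at most $C\sqrt Y$.
\end{proof}

\section{The sharp inequality}
\label{sec:sharp}

We keep the notation of Section~\ref{sec:local} and bound $T$ from both sides.
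In the next two lemmas $\alpha$ is small in terms of $n$ and $\eps$, so terms
$o(1)S$ can be included in $C\eps S$.

\begin{lemma}\label{lem:lower}
We have $T\ge(c-C\eps)S$.
\end{lemma}

\begin{proof}
The term $N[u^2]$ in \eqref{eq:second} may be negative. We control it by
applying the isoperimetric inequality to a truncation of $u^2$.

\emph{Step 1. Passage to the set $A$.}
Let $\chi=\min\{u^2/s^2,1\}$. Then $0\le\chi-u^2\le C\eps u^2$. Also $\chi=1$ on
$A$ and $\chi=\tau^2/s^2$ on $\Omega\setminus A$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:chi}
 \int_\Omega\abs{\chi-\mathbf 1_A}+\int_\Omega\abs{\nabla\chi}=o(1)S.
\end{equation}
Thus, for each of the Lipschitz fields $F=\rho e_r$, $\Theta e_r$ and
$r(1-r)_+e_r$,
\begin{equation}\label{eq:div}
 \int_{\bd}\chi\,F\cdot\nu=\int_A\dv F+o(1)S.
\end{equation}
The last field has divergence $d-n$ in $B$. Using \eqref{eq:IJ} and
\eqref{eq:WTheta}, we obtain
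\[
 \begin{aligned}
 L[\chi]&=\int_A(n-d)+o(1)S=\abs A-\omega+I+o(1)S,\\
 N[\chi]&=\int_AW+o(1)S=J-\kappa I+o(1)S.
 \end{aligned}
\]
By \eqref{eq:WTheta} and \eqref{eq:tilt},
$\abs{N[\chi]-N[u^2]}\le C\eps S$. Therefore \eqref{eq:second} gives
\begin{equation}\label{eq:Tlower}
 T\ge\kappa(K+D)+\kappa(X-I)+J-C\eps S.
\end{equation}

\emph{Step 2. The volume of $A$.}
We have $\abs{L[\chi]-L[u^2]}\le C\eps U$. By \eqref{eq:first} and
Lemma~\ref{lem:tail}, the number $e=\abs[\big]{\abs A-\omega}$ satisfies
\[
 e\le I+CS+C\eps\sqrt S .
\]
Multiply this by $e$, and recall from Lemma~\ref{lem:rough} that $e=o(1)$.
Young's inequality then gives
\begin{equation}\label{eq:volume}
 e^2\le o(1)(I+S)+C\eps^2S.
\end{equation}

\emph{Step 3. The isoperimetric inequality.}
By \eqref{eq:sobolev}, \eqref{eq:chi} and Taylor's formula,
\[
 \int_{\bd}\chi\ge n\omega^{1/n}\abs A^{1-1/n}-o(1)S
 \ge(n-1)\abs A+\omega-Ce^2-o(1)S.
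\]
By \eqref{eq:div} and \eqref{eq:IJ},
\[
 \int_{\bd}\rho\nu_r\chi=\int_Ad+o(1)S=(n-1)\abs A+\omega-I+o(1)S.
\]
Subtracting, and using \eqref{eq:volume}, we find
\[
 X\ge\int_{\bd}(1-\rho\nu_r)\chi-C\eps S\ge(1-o(1))I-C\eps S.
\]
In particular $I\le CS$. Hence $Q:=X-I+C\eps S$ is nonnegative for a suitable
$C$.

\emph{Step 4. Conclusion.}
Since $J\ge cI$, \eqref{eq:Tlower} implies
\[
 T\ge c(K+D+Q+I)-C\eps S.
\]
Now $X\le Q+I$, and $Y\le CI+\norm\tau^2=CI+o(1)S$. Thus
$S\le C(K+D+Q+I)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $T\le C\eps S$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tupper}, it suffices to show that
$\norm{P(G_iu)}\le C\sqrt{\eps S}$. Suppose that $P(G_iu)\ne0$, and let
$\phi=P(G_iu)/\norm{P(G_iu)}$. By \eqref{eq:centre}, $\phi$ is orthogonal to
$u$. Formula \eqref{eq:comm} reads
\begin{equation}\label{eq:commG}
 \langle G_iu,(H-\lambda)\phi\rangle+\langle(\lambda-H)u,G_i\phi\rangle
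 =\int_\Omega\nabla G_i\cdot(u\nabla\phi-\phi\nabla u).
\end{equation}
As $u\in E$, we have $\norm{(\lambda-H)u}^2\le\lambda\alpha D$. So the second
term on the left is $o(1)\sqrt S$.

Put $\tilde u=\theta(u)=u-\tau$. Since $\norm\phi_{H^1}\le C$,
Lemma~\ref{lem:tail} lets us replace $u$ by $\tilde u$ on the right side of
\eqref{eq:commG}, with an error $o(1)\sqrt S$. After integration by parts, the
right side becomes
\[
 \int_{\bd}\tilde u\phi\,\partial_\nu G_i
 -\int_\Omega\tilde u\phi\,(\Delta G_i-2\psi\,\partial_rG_i)
 -2\int_\Omega\phi\,\nabla G_i\cdot\nabla_\psi\tilde u .
\]
The last integral is $o(1)\sqrt S$, because
$\norm{\nabla_\psi\tilde u}\le\sqrt{\alpha K}+C\norm\tau_{H^1}$. By
\eqref{eq:odes}, the expression $-\Delta G_i+2\psi\,\partial_rG_i$ equals
$\Gamma G_i$ in $B$. Outside $B$ it equals $(n-1)r^{-2}G_i=(\Gamma-V)G_i$. It
follows that
\begin{equation}\label{eq:residual}
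 \langle G_iu,(\Lambda-H)\phi\rangle
 =\int_{\Omega\setminus B}VG_i\,\tilde u\phi
 -\int_{\bd}\tilde u\phi\,\partial_\nu G_i+o(1)\sqrt S .
\end{equation}

The function $\tilde u$ vanishes unless $\abs u\ge1-2\eps$. Hence
\eqref{eq:exclusion} gives
\[
 \abs{\tilde u\phi}\le C\sqrt\eps\,u^2\quad\text{in }\Omega\text{ and on }\bd.
\]
By Lemma~\ref{lem:tail}, the first integral in \eqref{eq:residual} is therefore
at most $C\sqrt\eps\,U\le C\sqrt{\eps S}$ in absolute value.

For the second integral, note that $\abs{g'}\le C\delta$. By \eqref{eq:tilt},
\[
 \abs{\partial_\nu G_i}\le\abs{g'}+\frac gr\sqrt{1-\nu_r^2}
 \le C\sqrt{1-\rho\nu_r}.
\]
Since $\int_{\bd}u^2\le C$, this integral is at most $C\sqrt{\eps X}$ in
absolute value.

Finally, $(\Lambda-H)\phi\in E$, so the left side of \eqref{eq:residual} equals
\[
 \norm{P(G_iu)}\,\langle\phi,(\Lambda-H)\phi\rangle\ge\Gamma\norm{P(G_iu)}.
\]
As $\Gamma\ge1$, the proof is complete.
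\end{proof}

\begin{proposition}\label{prop:ball}
There is $a_n>0$ such that, if $\alpha\le a_n$ and \eqref{eq:hyp} holds, then
some component of $\Omega$ is a ball of radius one.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $(c-C\eps)S\le0$, with $c$ and
$C$ depending only on $n$. Fix $\eps<c/C$, and then choose $a_n$ so that all the
preceding estimates hold. We obtain $S=0$, that is, $K=X=Y=D=0$.

The function $u$ is a finite sum of eigenfunctions, so it is real analytic in
$\Omega$. Let $\Omega_0$ be a component on which it does not vanish identically.
Since $Y=0$, analyticity forces $\Omega_0\subset B$. Since $K=0$, the function
$u$ is a nonzero multiple of $z$ on $\Omega_0$. Then $X=0$ and \eqref{eq:tilt}
show that $\partial\Omega_0\cap B$ has zero surface measure. The boundary is
Lipschitz, so this set is empty and $\Omega_0=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
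We have
$\lambda_j(\Omega;\alpha)=R^{-2}\lambda_j(R^{-1}\Omega;\alpha R)$, so we may
assume that $R=1$ and $\alpha\le a_n$. Then $\lambda_k(\Omega;\alpha)=\lambda$.

Suppose that $\lambda_{k+1}(\Omega;\alpha)\ge\Lambda$. Then \eqref{eq:hyp}
holds, with exactly $k$ eigenvalues in $(0,\lambda]$. By
Proposition~\ref{prop:ball}, one component of $\Omega$ is a unit ball. It
contributes exactly one of these eigenvalues. The union of the other components
has $k-1$ eigenvalues in $(0,\lambda]$ and none in $(\lambda,\Lambda)$.

Repeating the argument, we remove $k$ unit balls. What remains is a possibly
empty set $\Omega'$ with no eigenvalue below $\Lambda$. Every set $\Omega$ of
this form has $\lambda_k=\lambda$ and $\lambda_{k+1}=\Lambda$. This proves
\eqref{eq:sharp} and identifies the cases of equality.
\end{proof}

\begin{remark}
On connected sets, \eqref{eq:sharp} is strict for $k\ge2$. It cannot be improved
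there, because $k$ equal balls can be joined by thin passages with an
arbitrarily small change in each fixed eigenvalue; see~\cite{DD} and the
construction in~\cite{DS2}.
\end{remark}

\begin{remark}
On a ball, $\lambda_1\sim n\alpha/R$ and $\lambda_2\sim\mu/R^2$ as
$\alpha R\to0$. Theorem~\ref{thm:sharp} therefore gives
\[
 \lambda_{k+1}\le\Bigl(\frac\mu{n^2}+o(1)\Bigr)\frac{\lambda_k^2}{\alpha^2}
 \qquad\text{as }\lambda_k/\alpha^2\to\infty,
\]
uniformly in $\Omega$ and $k$. The constant $\mu/n^2$ is optimal for every $k$.
\end{remark}

Theorem~\ref{thm:universal} bounds the ratio for all positive parameters, while
Theorem~\ref{thm:sharp} finds the best bound only at weak coupling. This leaves
the following problem.

\begin{question}
Does \eqref{eq:sharp} hold for all $k$ without the assumption $\alpha R\le a_n$?
\end{question}

A positive answer would give the Dirichlet conjecture in every dimension, by
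letting $\alpha\to+\infty$. Our argument relies on $\lambda/\Lambda$ being
small, so that truncations of functions in $E$ stay close to $E$. At strong
coupling this fails, and a different way of localizing the spectral projection
would be needed.

\end{document}
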